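\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the conflict-free matching theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glock, Joos, Kim, K\"uhn and Lichev, and independently Delcourt and Postle, showed that a nearly regular uniform hypergraph with small codegrees has an almost-perfect matching which avoids a given family of conflicts, as long as the conflicts obey certain degree bounds. We give a short self-contained proof of the theorem of Glock et al., with a smaller leftover and with no restriction on the number of vertices. The matching is built in one pass through a random set of edges. The analysis consists of a first moment count of short cycles, an exact formula for expectations of products, and Chernoff's bound.
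\end{abstract}

\maketitle

\section{Introduction}

In 1985, R\"odl~\cite{R} constructed approximate Steiner systems for all fixed parameters, answering a question of Erd\H{o}s and Hanani~\cite{EH}. Frankl and R\"odl~\cite{FR} and Pippenger (see~\cite{PS}) soon identified the underlying principle: near regularity and small codegrees force a uniform hypergraph to have an almost-perfect matching. It took much longer to obtain such matchings while also excluding small configurations. For Steiner triple systems of large girth, this was done by Bohman and Warnke~\cite{BW} and by Glock, K\"uhn, Lo and Osthus~\cite{GKLO}. General theorems, which give approximate Steiner systems of large girth for all parameters, were found in 2022 by Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} and by Delcourt and Postle~\cite{DP}.

\begin{definition}
A \emph{conflict system} for a hypergraph $\cH$ is a hypergraph $\cC$ whose vertices are the edges of $\cH$. Its edges are called \emph{conflicts}. A set of edges of $\cH$ that contains no conflict is \emph{$\cC$-free}.
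\end{definition}

We write $\cC^{(j)}$ for the hypergraph of conflicts of size $j$, and $N(e)$ for the set of all $f$ such that $\{e,f\}$ is a conflict. The largest number of edges of a hypergraph through a set of $i$ vertices is denoted by $\Delta_i$. The purpose of this paper is to give a short proof of the main theorem of~\cite{GJKKL}.

\begin{theorem}[{\cite[Theorem~1.3]{GJKKL}}]\label{thm:main}
Given $k,\ell\ge2$, there is $\eps_0>0$ such that the following is true whenever $0<\eps<\eps_0$ and $d$ is sufficiently large in terms of $k,\ell,\eps$. Suppose that $\cH$ is a $k$-uniform hypergraph on $n\le\exp(d^{\eps^3})$ vertices with all degrees $(1\pm d^{-\eps})d$ and with $\Delta_2(\cH)\le d^{1-\eps}$. Suppose that $\cC$ is a conflict system for $\cH$ whose conflicts have sizes between $2$ and $\ell$, and that
\begin{itemize}
\item $\Delta_1(\cC^{(j)})\le\ell d^{j-1}$ whenever $2\le j\le\ell$;
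\item $\Delta_{j'}(\cC^{(j)})\le d^{j-j'-\eps}$ whenever $2\le j'<j\le\ell$;
\item for each edge $e$, every vertex of $\cH$ lies in at most $d^{1-\eps}$ members of $N(e)$;
\item $|N(e)\cap N(f)|\le d^{1-\eps}$ whenever $e$ and $f$ are disjoint edges.
\end{itemize}
Then some $\cC$-free matching in $\cH$ leaves at most $d^{-\eps^3}n$ vertices uncovered.
\end{theorem}

Both earlier arguments are long. The one in~\cite{GJKKL} first makes the conflict system regular. It then shows that a random greedy process follows prescribed trajectories, using Freedman's inequality and high moment bounds for six kinds of local configuration. The one in~\cite{DP} is a nibble, analysed with the local lemma and a new form of Talagrand's inequality, and preceded by a sparsification step that relies on the same inequality. The proof below has no regularisation, no trajectories and no nibble. Its only concentration inequality is Chernoff's bound, whose proof we include.

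\subsection{Proof overview}

We examine the edges once each, in a fixed order. Every vertex and every edge carries a weight, initially $1$. An edge is selected with probability $x$ times the product of its own weight and the weights of its vertices, where $x$ is a small parameter. Selecting it sets to zero the weights of its vertices, and the weight of any edge that is the last of a conflict whose other edges are now all selected. Rejecting it raises these same weights by just enough to preserve their expectations. If the $k+1$ weights of an edge never change simultaneously, then this edge is selected with probability exactly $x$, however irregular $\cH$ and $\cC$ may be. The remaining danger is that a weight grows too large.

Before running this algorithm, we sample the edges with probability slightly below $1/(xd)$ and delete one edge from each short cycle. The growth of a weight is then controlled by a sum of small random variables, which we call loads. The key observation (Lemma~\ref{lem:product}) is that products of these loads have exactly the expectations they would have if the loads were independent. Chernoff's bound needs only upper bounds on such expectations, and these survive when we average over the sample. Hence it deals with the sample and the algorithm at the same time, and we never have to control the degrees in the sample.

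Several ingredients are borrowed. For graphs without conflicts, the vertex weights and the telescoping identity in Lemma~\ref{lem:spoiled} appear in the work of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW} on online edge colouring, where they are analysed with Freedman's inequality. Letting a conflict act only at its penultimate element, and freezing large weights, are features of the algorithm of Dhawan, Li, Methuku, Vo and Yuan~\cite{DLMVY} for independent sets in hypergraphs of girth five. That algorithm is analysed by a second moment argument, and belongs to a line of work that includes Martinsson's process~\cite{M}. Removing short cycles by sampling is the method of Duke, Lefmann and R\"odl~\cite{DLR}, and was applied to conflicts in~\cite{DP}. Deriving Chernoff's bound from expectations of products goes back at least to Panconesi and Srinivasan~\cite{PaS}. Our contribution is to run the two kinds of weights together and to analyse them, jointly with the sample, through Lemma~\ref{lem:product}.

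\section{Notation}

All hypergraphs are finite, and we identify them with their edge sets. A \emph{$k$-graph} is a $k$-uniform hypergraph. From now on, the words \emph{vertex} and \emph{edge} refer to $\cH$; the vertices of auxiliary graphs are called \emph{nodes}. Logarithms are natural, and an empty product equals~$1$.

\section{Extensions of the main theorem}\label{sec:extensions}

We call a conflict system $\cC$ for $\cH$ \emph{$(d,\ell,\Gamma,\eps)$-bounded} if
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} every conflict has size between $2$ and $\ell$;
\item\label{C2} $\sum_{C\in\cC\colon e\in C}d^{1-|C|}\le\Gamma$ for each edge $e$;
\item\label{C3} $\Delta_{j'}(\cC^{(j)})\le d^{j-j'-\eps}$ whenever $2\le j'<j\le\ell$;
\item\label{C4} for each edge $e$, every vertex lies in at most $d^{1-\eps}$ members of $N(e)$;
\item\label{C5} $|N(e)\cap N(f)|\le d^{1-\eps}$ whenever $e$ and $f$ are disjoint edges.
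\end{enumerate}
This is implied by the condition of the same name in~\cite{GJKKL}. We prove the following statement, in which degrees are bounded only from above.

\begin{theorem}\label{thm:random}
Let $k,\ell\ge2$ be integers, and let $\eps\in(0,1)$, $d\ge1$ and $\Gamma$ satisfy
\[
1\le\Gamma\le\frac{\eps\log d}{80k\ell}.
\]
Let $\cH$ be a $k$-graph with $\Delta_1(\cH)\le d$ and $\Delta_2(\cH)\le d^{1-\eps}$, and let $\cC$ be a $(d,\ell,\Gamma,\eps)$-bounded conflict system for $\cH$. Then there is a random $\cC$-free matching $\cM\subseteq\cH$ such that
\[
\bP[f\in\cM]\ge\frac{1-4d^{-\eps/(20k\ell)}}{d}\qquad\text{for every }f\in\cH.
\]
\end{theorem}

Theorem~\ref{thm:main} follows by taking expectations. So does the next result, which contains \cite[Theorem~3.1]{GJKKL} and lets $\ell$ and $\Gamma$ grow with $d$.

\begin{theorem}\label{thm:growing}
Let $k,\ell\ge2$ be integers, and let $0<\eps\le1/(120k)$, $0<\nu\le1/2$ and $d,\Gamma\ge1$ satisfy $\nu^{-\Gamma\ell}\le d^{\eps^2}$. Let $\cH$ be a $k$-graph on $n$ vertices with all degrees between $(1-d^{-\eps})d$ and $d$ and with $\Delta_2(\cH)\le d^{1-\eps}$. Then for every $(d,\ell,\Gamma,\eps)$-bounded conflict system $\cC$ for $\cH$, some $\cC$-free matching has at least $(1-\nu)n/k$ edges.
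\end{theorem}

\section{Constructing the matching}\label{sec:construction}

\subsection{The setting}

Until Theorem~\ref{thm:random} is proved, we work under its hypotheses. Discarding a conflict that contains another one does not change which sets are $\cC$-free, so we assume that no conflict contains another. Put
\[
\mu:=d^{-\eps/(20k\ell)},\qquad x:=\mu^{4k},\qquad b:=\mu^{2k},\qquad p:=\frac{1-2\mu}{xd}.
\]
The bounds on $\Gamma$ and the inequality $x\ge1/d$ give
\begin{equation}\label{eq:parameters}
\mu\le\exp(-4\Gamma)<1/50,\qquad x(2/\mu)^{k+1}\le b\le1/2,\qquad 0<p\le1.
\end{equation}

For $R\subseteq\cH$, let $B(R)$ be the following bipartite graph. One class of nodes is $R$. The other consists of all vertices of $\cH$ and all conflicts contained in $R$. Each $e\in R$ is adjacent to the vertices $v\in e$ and to the conflicts $C\subseteq R$ with $e\in C$. We call $R$ \emph{uncrowded} if $B(R)$ has no cycle of length at most $8$.

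Finally, fix a linear order $<$ on the edges of $\cH$. Each conflict then has a \emph{last} and a \emph{penultimate} edge.

\subsection{The algorithm}

The input is an uncrowded set $R\subseteq\cH$. We maintain a \emph{weight} $Y_r$ for each $r\in V(\cH)\cup R$, and say that $r$ is \emph{frozen} when $Y_r>1/\mu$. For $e\in R$, let $e^+$ be the set consisting of the $k$ vertices of $e$ and of $e$ itself.

\begin{algorithm}\label{alg}
Start with all weights equal to $1$. For each $e\in R$ in increasing order, perform the following \emph{step~$e$}.
\begin{enumerate}[label=(\arabic*)]
\item Declare $e$ \emph{spoiled} if some $r\in e^+$ is frozen.
\item Whether or not $e$ is spoiled, put $P_e:=x\prod_{r\in e^+}Y_r$. Set $X_e:=1$ with probability $P_e$, and $X_e:=0$ otherwise.
\item Say that $e$ \emph{threatens} each of its vertices, and also each edge $f$ for which some conflict $C\subseteq R$ has penultimate edge $e$, last edge $f$, and $X_g=1$ for all $g\in C\setminus\{e,f\}$. For every $r$ that is threatened by $e$ and is not frozen, \emph{update}
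\[
Y_r\leftarrow Y_r\cdot\frac{1-X_e}{1-P_e}.
\]
\end{enumerate}
Output $\cM:=\{e\in R: X_e=1\text{ and $e$ is not spoiled}\}$.
\end{algorithm}

\begin{lemma}\label{lem:valid}
Throughout Algorithm~\ref{alg}, all weights lie in $[0,2/\mu]$ and all $P_e$ lie in $[0,b]$. The output $\cM$ is a $\cC$-free matching.
\end{lemma}

\begin{proof}
If all weights lie in $[0,2/\mu]$ before step $e$, then $0\le P_e\le b\le1/2$ by~\eqref{eq:parameters}. The step changes only weights that are at most $1/\mu$, and it at most doubles them. The first claim follows by induction.

Suppose that $e<f$ are edges of $\cM$ which either share a vertex $r$, or are the last two edges of a conflict contained in $\cM$, in which case we put $r:=f$. In both cases $r\in f^+$ and $e$ threatens $r$. Frozen weights never change and $f$ is not spoiled, so $r$ was not frozen at the start of step $e$. As $X_e=1$, that step set $Y_r$ to $0$, where it remained. Thus $P_f=0$, contradicting $X_f=1$.
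\end{proof}

\section{Key random variables}\label{sec:variables}

In this section the uncrowded set $R$ is fixed. For $v\in e\in R$, and for a conflict $C\subseteq R$ with penultimate edge $e$ and last edge $f$, define the \emph{loads}
\[
L_{v,e}:=x\prod_{r\in e^+\setminus\{v\}}Y_r\qquad\text{and}\qquad L_C:=P_e\prod_{g\in C\setminus\{e,f\}}X_g,
\]
where the weights are taken at the start of step $e$. Put $L_{v,e}:=0$ if $e\notin R$, and $L_C:=0$ if $C\not\subseteq R$. By~\eqref{eq:parameters} and Lemma~\ref{lem:valid}, all loads lie in $[0,b]$. For $v\in f\in\cH$, let
\[
\cD_{v,f}:=\{e\in\cH: v\in e,\ e<f\}\qquad\text{and}\qquad\cC_f:=\{C\in\cC: f\text{ is the last edge of }C\}.
\]
An edge can be spoiled only if one of $k+1$ sums of loads is large.

\begin{lemma}\label{lem:spoiled}
If $f\in R$ is spoiled, then
\[
\sum_{e\in\cD_{v,f}}L_{v,e}\ge1-\mu\quad\text{for some }v\in f,\qquad\text{or}\qquad\sum_{C\in\cC_f}L_C\ge2\Gamma.
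\]
\end{lemma}

\begin{proof}
Let $r\in f^+$ be frozen at the start of step $f$. Since $Y_r\ne0$, each earlier step $e$ that updated $Y_r$ divided it by $1-P_e$.

If $r$ is a vertex $v$, then such a step has $e\in\cD_{v,f}$ and lowers $1/Y_v$ by $P_e/Y_v=L_{v,e}$. In total, $1/Y_v$ has fallen from $1$ to less than $\mu$, which gives the first alternative.

If $r=f$, then such a step is due to a conflict $C\in\cC_f$ with penultimate edge $e$ and $L_C=P_e$. It raises $\log Y_f$ by $-\log(1-P_e)\le2L_C$. In total, $\log Y_f$ has risen from $0$ to more than $\log(1/\mu)\ge4\Gamma$, which gives the second alternative.
\end{proof}

The terms of these sums need not be independent, but we can compute the expectations of their products.

\begin{lemma}\label{lem:product}
Let $v\in f\in R$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{P1} $\bP[X_f=1]=x$;
\item\label{P2} $\bE\bigl[\prod_{e\in I}L_{v,e}\bigr]=x^{|I|}$ for every $I\subseteq\cD_{v,f}\cap R$;
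\item\label{P3} $\bE\bigl[\prod_{C\in I}L_C\bigr]=\prod_{C\in I}x^{|C|-1}$ for every set $I\subseteq\cC_f$ of conflicts contained in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in R$, a \emph{$g$-factor} is a random variable that is determined by the end of step $g$ and has conditional expectation $1$ given the steps before $g$. A product of $g$-factors for distinct edges $g$ has expectation $1$, as one sees by removing the factors one at a time, starting with the latest. Since $R$ is uncrowded, distinct paths of length at most $4$ from a fixed node of $B(R)$ have distinct ends. It therefore suffices to write $P_f$, and the products in \ref{P2} and~\ref{P3}, as the stated power of $x$ times a product over distinct such paths, in which a path ending at $g$ contributes a $g$-factor.

Fix $e\in R$ and consider the paths $eAg$ in $B(R)$ with $g<e$ in which either $A$ is a vertex, or $A$ is a conflict with penultimate edge $g$ and last edge $e$. Associate with such a path the weight $Y_A$ in the first case and $Y_e$ in the second. Let $\varphi(eAg):=(1-X_g)/(1-P_g)$ if step $g$ updates this weight, and $\varphi(eAg):=1$ otherwise. Whether the update takes place is decided before step $g$, so $\varphi(eAg)$ is a $g$-factor. No two conflicts in $R$ contain both $e$ and $g$, so each update that affects $P_e$ is recorded by exactly one of these paths. Hence
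\begin{equation}\label{eq:expansion}
P_e=x\prod_{eAg}\varphi(eAg)\qquad\text{and}\qquad L_{u,e}=x\prod_{eAg\colon A\ne u}\varphi(eAg)\quad\text{for }u\in e.
\end{equation}
Moreover, $X_e=P_e\psi(e)$ for the $e$-factor $\psi(e):=X_e/P_e$, where we put $\psi(e):=1$ if $P_e=0$.

Now \eqref{eq:expansion} expresses $P_f$ through paths $fAg$, so $\bP[X_f=1]=\bE[P_f]=x$. It expresses the product in~\ref{P2} through paths $veAg$ with $e\in I$. For~\ref{P3}, note that $L_C$ is the product of $P_e$ over all $e\in C\setminus\{f\}$ and of $\psi(e)$ over all these $e$ except the penultimate edge of $C$. Assign $\psi(e)$ to the path $fCe$, and $\varphi(eAg)$ to $fCeAg$. The latter is a path, because $g<e<f$, and $A\ne C$ since $e$ is not the last edge of $C$.
\end{proof}

\section{Bounding short cycles}\label{sec:cycles}

We now produce the input for the algorithm. This is the only place where the bound on $\Delta_2(\cH)$ and conditions \ref{C3}--\ref{C5} are used.

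\begin{lemma}\label{lem:sample}
Let $R_0$ contain each edge of $\cH$ independently with probability $p$. There is an uncrowded set $R\subseteq R_0$, determined by $R_0$, such that $\bP[f\in R\mid f\in R_0]\ge1-\mu$ for every $f\in\cH$.
\end{lemma}

\begin{proof}
A cycle of length at most $8$ in $B(\cH)$ has the form $e_1A_1e_2\dots e_mA_m$ with $2\le m\le4$, where the $e_i$ are edges and each $A_i$ is a vertex or a conflict. Its \emph{support} $S$ consists of $e_1,\dots,e_m$ and all members of the conflicts among the $A_i$. Call the cycle \emph{minimal} if $B(S)$ has no shorter cycle. For each minimal cycle, fix a labelling in which $A_m$ is a conflict of size at least $3$ if possible, and failing that, a vertex if possible. Call $e_1$ its \emph{root}.

Obtain $R$ from $R_0$ by deleting the root of every minimal cycle whose support lies in $R_0$. If $R$ were not uncrowded, then a shortest cycle of $B(R)$ would be minimal and its root would have been deleted. So $R$ is uncrowded. Give a cycle with support $S$ the \emph{cost} $d^{1-|S|}$, and let $W$ be the total cost of the minimal cycles with root $f$. Since $p\le1/(xd)$ and $|S|\le4\ell$, a union bound gives
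\begin{equation}\label{eq:deletion}
\bP[f\notin R\mid f\in R_0]\le x^{-4\ell}W.
\end{equation}

Minimal cycles have the following property, where $e_{m+1}:=e_1$.
\begin{itemize}
\item[$(*)$] If $m\ge3$ and $A_i$ is a conflict, then no $g\in A_i\setminus\{e_i,e_{i+1}\}$ lies on the cycle or in another conflict $A_j$.
\end{itemize}
Indeed, if $g$ were on the cycle, then the cycle would have a chord in $B(S)$. Otherwise, the path $A_igA_j$ and the shorter arc from $A_j$ to $A_i$ would form a cycle of length at most $m+2<2m$.

To bound $W$, fix $m$ and reveal a minimal cycle in stages, starting from $e_1=f$. Stage $i$ reveals $A_i$ and $e_{i+1}$, and costs a factor $1/d$ for each new member of the support. Let $i<m$. Then $e_{i+1}$ is new, and if $A_i$ is a conflict, so is all of $A_i\setminus\{e_i\}$; this is clear for $i=1$ and follows from $(*)$ otherwise. By $\Delta_1(\cH)\le d$ and~\ref{C2}, the costs of all options at stage $i$ thus sum to at most
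\[
kd\cdot\frac1d+\sum_{C\ni e_i}\ell\, d^{1-|C|}\le k+\ell\Gamma=:\Lambda.
\]
Closing the cycle saves a factor of $d^{-\eps}$, as we now check in the three cases allowed by the labelling.

\smallskip
\emph{Case 1: $A_m$ is a conflict of size at least $3$.} The first $m-1$ stages reveal a set $T$ of at most $3\ell$ edges, including $e_1$ and $e_m$. We have $A_m\not\subseteq T$. For $m\ge3$ this follows from $(*)$, and for $m=2$ it holds because $T$ is either $\{e_1,e_2\}$ or a conflict other than $A_m$. Given $J=A_m\cap T$ and $j=|A_m|$, condition~\ref{C3} therefore leaves at most $d^{j-|J|-\eps}$ options for $A_m$, each of cost $d^{|J|-j}$. This case contributes at most $\Lambda^{m-1}\ell8^\ell d^{-\eps}$.

\smallskip
\emph{Case 2: $A_m$ is a vertex $v$, and all conflicts on the cycle have size $2$.} After $m-2$ stages, the only member of the support still to be revealed is $e_m$. There are $k$ options for $v\in e_1$. The edge $e_m$ contains $v$, and it either contains a vertex of $e_{m-1}$ other than $v$ or belongs to $N(e_{m-1})$. By $\Delta_2(\cH)\le d^{1-\eps}$ and~\ref{C4}, this leaves at most $(k+1)d^{1-\eps}$ options for $(A_{m-1},e_m)$. This case contributes at most $\Lambda^{m-2}k(k+1)d^{-\eps}$.

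\smallskip
\emph{Case 3: every $A_i$ is a conflict of size $2$.} Here $m\ge3$. The edges $e_1$ and $e_{m-1}$ are disjoint, since a common vertex could replace $A_{m-1}e_mA_m$ and shorten the cycle. After $m-2$ stages, \ref{C5} leaves at most $d^{1-\eps}$ options for $e_m$, which determines the cycle. This case contributes at most $\Lambda^{m-2}d^{-\eps}$.

\smallskip
Summing over $m$ gives $W\le3\Lambda^3(\ell8^\ell+k^2+k+1)d^{-\eps}$. By~\eqref{eq:parameters},
\[
\Lambda^3\le\exp(3k\ell\Gamma)\le\mu^{-k\ell}\qquad\text{and}\qquad3(\ell8^\ell+k^2+k+1)\le6\cdot4^{k\ell}\le\mu^{-k\ell}.
\]
As $x^{-4\ell}=\mu^{-16k\ell}$ and $d^{-\eps}=\mu^{20k\ell}$, the right side of~\eqref{eq:deletion} is at most $\mu^{2k\ell}\le\mu$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We use Chernoff's bound in the following standard form (compare~\cite{PaS}).

\begin{lemma}\label{lem:chernoff}
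Let $Z_1,\dots,Z_t$ be random variables with values in $[0,b]$. Suppose that $\bE[\prod_{i\in I}Z_i]\le\prod_{i\in I}a_i$ for all $I\subseteq\{1,\dots,t\}$, where $a_1+\dots+a_t\le a$. Then for $0<\eta\le1$,
\[
\bP[Z_1+\dots+Z_t\ge(1+\eta)a]\le\exp\bigl(-\eta^2a/(3b)\bigr).
\]
\end{lemma}

\begin{proof}
By convexity, $(1+\eta)^{Z_i/b}\le1+\eta Z_i/b$. Multiplying these inequalities and expanding, we get
\[
\bE\bigl[(1+\eta)^{(Z_1+\dots+Z_t)/b}\bigr]\le\prod_i(1+\eta a_i/b)\le\exp(\eta a/b).
\]
Now apply Markov's inequality and $(1+\eta)\log(1+\eta)-\eta\ge\eta^2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take $R_0$ and $R$ from Lemma~\ref{lem:sample} and run Algorithm~\ref{alg} on $R$. By Lemma~\ref{lem:valid}, the output $\cM$ is a $\cC$-free matching. Fix $f\in\cH$, and write $\bP_f$ and $\bE_f$ for probability and expectation, over both the sample and the algorithm, conditional on $f\in R_0$. Let $\chi$ be the indicator of the event $f\in R$.

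Let $v\in f$ and $I\subseteq\cD_{v,f}$. Applying Lemma~\ref{lem:product}\ref{P2} for each outcome of $R_0$ gives
\[
\bE_f\Bigl[\prod_{e\in I}\chi L_{v,e}\Bigr]\le x^{|I|}\,\bP_f[I\subseteq R]\le(xp)^{|I|}.
\]
Next let $I\subseteq\cC_f$. As $R$ is uncrowded, it can contain all conflicts in $I$ only if the sets $C\setminus\{f\}$ with $C\in I$ are pairwise disjoint. So this event has probability at most $\prod_{C\in I}p^{|C|-1}$ under $\bP_f$, and Lemma~\ref{lem:product}\ref{P3} gives
\[
\bE_f\Bigl[\prod_{C\in I}\chi L_C\Bigr]\le\prod_{C\in I}(xp)^{|C|-1}.
\]
Since $xp=(1-2\mu)/d$, we have $|\cD_{v,f}|\,xp\le1-2\mu$, and $\sum_{C\in\cC_f}(xp)^{|C|-1}\le\Gamma$ by~\ref{C2}. Apply Lemma~\ref{lem:chernoff} to the first family with $(a,\eta)=(1-2\mu,\mu)$, and to the second with $(a,\eta)=(\Gamma,1)$. It shows that each of the $k+1$ alternatives in Lemma~\ref{lem:spoiled} occurs together with $f\in R$ with probability at most $\exp(-\mu^2/(4b))$.

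Put $y:=\mu^{-k}\ge50^k$. Then $\mu^2/b\ge y$, $\exp(-y/4)\le y^{-6}$ and $k+1\le y$. Hence
\[
\bP_f[f\in R\text{ and $f$ is spoiled}]\le(k+1)\exp(-y/4)\le y^{-5}\le\mu x.
\]
On the other hand, $\bP_f[f\in R\text{ and }X_f=1]\ge(1-\mu)x$ by Lemmas~\ref{lem:product}\ref{P1} and~\ref{lem:sample}. We conclude that
\[
\bP[f\in\cM]=p\,\bP_f[f\in\cM]\ge(1-2\mu)xp=\frac{(1-2\mu)^2}{d}\ge\frac{1-4\mu}{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps_0:=1/(20k\ell)$ and put $d':=(1+d^{-\eps})d$. Then $\Delta_1(\cH)\le d'$, $\Delta_2(\cH)\le(d')^{1-\eps}$, and $\cC$ is $(d',\ell,\ell^2,\eps)$-bounded. For large $d$, Theorem~\ref{thm:random} applies with $d'$ in place of $d$ and $\Gamma=\ell^2$. Since $k|\cH|\ge(1-d^{-\eps})dn$, the expected number of vertices covered by $\cM$ is at least
\[
\bigl(1-4d^{-\eps/(20k\ell)}\bigr)\frac{1-d^{-\eps}}{1+d^{-\eps}}\,n\ge\bigl(1-6d^{-\eps/(20k\ell)}\bigr)n.
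\]
Some outcome therefore leaves at most $6d^{-\eps/(20k\ell)}n$ vertices uncovered. As $\eps^3<\eps/(20k\ell)$, this is at most $d^{-\eps^3}n$ for large $d$. The upper bound on $n$ was not needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
The hypotheses give
\[
\frac{\eps\log d}{20k\ell}\ge\frac{\Gamma\log(1/\nu)}{20k\eps}\ge6\Gamma\log(1/\nu)\ge4\Gamma.
\]
So Theorem~\ref{thm:random} applies, and $d^{-\eps}\le d^{-\eps/(20k\ell)}\le\nu^6$. Thus $\bE[|\cM|]\ge(1-4\nu^6)(1-\nu^6)n/k\ge(1-\nu)n/k$.
\end{proof}

\section{Concluding remarks}

Our contribution is the proof rather than the statement. Delcourt and Postle~\cite{DP} already need no bound on the number of vertices. For fixed $\ell$, and with a slightly different hypothesis on conflicts of size $2$, their colouring theorem also yields a random matching as in Theorem~\ref{thm:random}, with an unspecified exponent. We have not tried to optimise the exponent $\eps/(20k\ell)$.

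Both earlier papers contain further results that we have not reproved: the versions with test functions and the counting theorem in~\cite{GJKKL}, and the list colouring and bipartite versions in~\cite{DP}. It would be interesting to know whether Algorithm~\ref{alg} leads to short proofs of these as well.

\end{document}
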